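\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Full Infinite Swapping in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite swapping is the limit of parallel tempering as the swap rate tends to
infinity. In continuous time it has the best large deviation rate in that
family of schemes. With $K$ temperatures, however, each step involves weights
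on $K!$ permutations, and the limit has been regarded as computationally out of
reach for large $K$. We prove that for arbitrary temperatures and energies a
permutation can be drawn from these weights, with total variation error $\eps$,
in $K\log^{C}(KR/\eps)$ operations. Here $R$ bounds the product of the ranges
of the energies and the inverse temperatures, and $C$ is an absolute constant.
Up to logarithmic factors, a step of full infinite swapping therefore costs no
more than a step with no swapping. In contrast, Metropolis swaps and partial
infinite swapping with bounded blocks can need order $K^{2}$ updates. The proof
rests on a decay of correlations that holds for every configuration of
energies. This decay also gives an overlap condition under which two stages of
partial infinite swapping reproduce the full weights.
\end{abstract}

\section{Introduction}

Averages under a Gibbs measure are commonly computed by running a Markov
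process that leaves the measure invariant. If the potential $V$ has several
deep wells, such a process equilibrates slowly. A standard remedy is parallel
tempering \cite{gey,swewan}, in which $K$ copies of the system evolve at
temperatures $\tau_1\le\cdots\le\tau_K$ and pairs of copies occasionally trade
temperatures according to a Metropolis rule.

Dupuis, Liu, Plattner and Doll \cite{dlpd} showed that in continuous time the
large deviation rate of the empirical measure increases with the swap rate, and
they identified the limit process. In this limit the assignment of temperatures
to particles is always in equilibrium. When the particles are at
$y_1,\dots,y_K$, the probability that temperature $k$ is held by particle
$\sigma(k)$ for every $k$ is
\begin{equation}\label{eq:w0}
w(\sigma)\propto\exp\Big\{-\sum_{k=1}^K V(y_{\sigma(k)})/\tau_k\Big\},
\qquad\sigma\in S_K.
\end{equation}
Both the dynamics and the estimator are averages under $w$. Because $w$ has
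$K!$ terms and changes at every step, \cite{dlpd} replaces the limit by
\emph{partial} infinite swapping, which permutes temperatures only within small
blocks.

Several other ways of handling \eqref{eq:w0} have been proposed. One can make
many ordinary swaps between moves of the particles \cite{choshi,luvan}, and the
question is then how many are needed. One can also note that the normalizing
constant is a permanent. Exact evaluation then gives the marginals of $w$ at
cost $O(K^22^K)$ \cite{roet}. Approximate sampling is possible in polynomial
time by the theorem of Jerrum, Sinclair and Vigoda \cite{jsv}, and for general
matrices the cost has recently been reduced to $K^3$ up to logarithms
\cite{cgvy}. Results that exploit order structure have concerned special cases.
Dyer, Jerrum and M\"uller \cite{djm} bound the mixing time of pair swaps by
$O(K^7\log K)$ for staircase matrices of zeros and ones. Zhong \cite{zhong}
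obtains logarithmic mixing of a hit and run algorithm when the energies and
inverse temperatures are equally spaced and the product of their ranges is
small. Uniqueness and locality properties of one-dimensional permutation models
are studied in \cite{bisric,fwy}, under assumptions on the underlying points.
We know of no earlier subquadratic sampler for \eqref{eq:w0} in general.

This paper has two aims. The first is to determine the cost of full infinite
swapping. We show that it is linear in $K$ up to logarithmic factors, with no
assumption on the spacing of the temperatures or on the energies. No schedule
of pair swaps or bounded blocks achieves this. The second aim is to understand
when partial infinite swapping approximates the full limit, which is argued in
\cite{dlpd} only for continuous time and infinitely frequent handoffs. We show
that one handoff suffices if the blocks overlap by a polylogarithmic amount, as
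measured jointly by temperatures and energies.

The arguments use several known ideas. Comparing two matchings along the path
in their union goes back to \cite{jersin}, and is used as a coupling in
\cite{cgvy}. Loop erasure is from \cite{law}. Our outer iteration is a variant
of the field dynamics \cite{cfyz}, and it is analyzed through what is called
coupling independence, in the spirit of \cite{chefen}. The inner iteration is a
discrete analogue of the proximal sampler \cite{lst}, and its gap is bounded by
revealing one coordinate at a time and coupling, as in \cite{cfjmyz}. The main
new ingredients are a grouping of arbitrary temperatures and energies, and
couplings whose cost depends only logarithmically on the sizes of the groups.

Section \ref{sec:model} gives the model, the lower bound for finite swapping
and the main theorem. The sampler is constructed in Section \ref{sec:sampler}.
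Section \ref{sec:partial} treats partial infinite swapping, and Section
\ref{sec:examples} gives further examples. The longer proofs are in the
appendix.

\section{Swapping models with many temperatures}\label{sec:model}

\subsection{Model setup}

Let $\alpha_k$ be the transition kernel used at temperature $\tau_k$. The
discrete time infinite swapping chain of \cite{dlpd} has the kernel
\begin{equation}\label{eq:kernel}
\sum_{\sigma\in S_K}w(\sigma)\prod_{k=1}^K
\alpha_k(y_{\sigma(k)},dz_{\sigma(k)}),
\end{equation}
and each step adds
$\sum_\sigma w(\sigma)\delta_{(y_{\sigma(1)},\dots,y_{\sigma(K)})}$ to the
unnormalized empirical measure. A single draw from $w$ is thus enough to carry
out the step, and it also gives an unbiased estimate of the added measure.

Set $a_k=-1/\tau_k$ and $b_j=V(y_j)$, and number the particles by increasing
energy. Then
\begin{equation}\label{eq:w}
w(\sigma)\propto\exp\sum_{k=1}^K a_kb_{\sigma(k)},\qquad
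a_1\le\cdots\le a_K,\quad b_1\le\cdots\le b_K.
\end{equation}
From now on $a$ and $b$ are arbitrary nondecreasing real sequences. We refer to
the identity permutation as the \emph{sorted assignment}. Throughout, $K\ge2$,
$\eps\in(0,1/2]$, and
\[
R\ge\max\{e,\,(a_K-a_1)(b_K-b_1)\},\qquad \Lambda\doteq\log(KR/\eps).
\]
The letter $C$ denotes absolute constants whose value may change. An
\emph{operation} is an arithmetic operation, a comparison, an evaluation of
$\exp$ or $\log$, or a draw of a uniform random variable.

\subsection{Finite swapping}

By an \emph{update of size $\kappa$}, where $\kappa\ge2$, we mean either a
Metropolis attempt to swap two temperatures, or a resampling of $\sigma$ on at
most $\kappa$ temperatures from its conditional law under $w$. The temperatures
may be selected by any rule, including one that uses the whole past.

\begin{proposition}\label{prop:lower}
For every even $K\ge4$ there are $a,b$ with $(a_K-a_1)(b_K-b_1)\le2\log K$ for
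which the following holds. Starting from the sorted assignment, at least
$K^2/(4\kappa^2)$ updates of size $\kappa$ are needed to come within total
variation distance $1/4$ of $w$.
\end{proposition}

\begin{proof}
Let $K=2m$. Let each of $a$ and $b$ take one value on the first $m$ indices and
a larger value on the rest, with the two gaps having product $2\log m$. If
$N=\#\{k\le m:\sigma(k)>m\}$, then $w(N=i)\propto\binom mi^2m^{-2i}$. The terms
$i=0$ and $i=1$ are equal, so $w(N=0)\le1/2$.

Suppose that $N=0$ and that we resample $m_1$ indices from the first half and
$m_2$ from the second. Then $N$ remains zero with probability
\[
\Big[\sum_{i\ge0}\binom{m_1}i\binom{m_2}im^{-2i}\Big]^{-1}
\ge e^{-m_1m_2/m^2}\ge1-\frac{\kappa^2}{K^2}.
\]
A Metropolis attempt changes $N$ with probability at most
$m^{-2}\le\kappa^2/K^2$. After $t$ updates the distance to $w$ is therefore at
least $1/2-t\kappa^2/K^2$.
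\end{proof}

\subsection{Infinite swapping limit}

The following is the main result. It is optimal up to the logarithmic factor,
since the output has $K$ entries.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ and a randomized algorithm which, given $a$,
$b$ and $\eps$, performs at most
\[
K\log^{C}(KR/\eps)
\]
operations and returns a permutation whose law is within total variation
distance $\eps$ of $w$.
\end{theorem}

\begin{corollary}
Let $V$ be bounded and let
$R=\max\{e,(\sup V-\inf V)(1/\tau_1-1/\tau_K)\}$. Then $J$ steps of the chain
\eqref{eq:kernel}, together with the permutations used in them, can be
simulated with total variation error $\eps$ for the entire trajectory. Each
step uses one draw from each $\alpha_k$, $K$ evaluations of $V$, and
$K\log^C(JKR/\eps)$ further operations.
\end{corollary}

\begin{proof}
At each step sort the energies and apply Theorem \ref{thm:main} with error
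$\eps/J$.
\end{proof}

\begin{remark}
We have not tried to optimize $C$, and the proof gives a value of at least
several hundred. The theorem settles the order of growth in $K$, but it does
not by itself supply a competitive implementation. The sampler is also not
exact, although its cost is only polylogarithmic in $1/\eps$.
\end{remark}

\section{Construction of the sampler}\label{sec:sampler}

We call temperatures \emph{rows} and particles \emph{columns}. These are the
two \emph{sides} of a bipartite graph, and permutations are its perfect
matchings. Given nonnegative edge weights $W$, a set $U$ of vertices is
\emph{feasible} if it has a perfect matching of positive weight. We then write
$\mu^W_U$ for the law on its perfect matchings that is proportional to the
product of the edge weights. The subscript is omitted when $U$ consists of all
vertices.

\subsection{Grouping temperatures and energies}

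The law $w$ is unchanged by translating $a$ or $b$, and by replacing $(a,b)$
with $(ta,b/t)$ for $t>0$. If one sequence is constant, both may be replaced by
zero. We can therefore assume $a_k,b_k\in[0,h]$, where $h=\sqrt R$. Join
$(0,0),(a_1,b_1),\dots,(a_K,b_K),(h,h)$ in order, each time by a horizontal
segment followed by a vertical one, and call the resulting staircase $\Gamma$.
For $(x,y)\in\Gamma$ let $\varphi(x)=\int y\,dx$ and $\psi(y)=\int x\,dy$, the
integrals being taken along $\Gamma$ from the origin. Define
\[
c(x,y)\doteq\varphi(x)+\psi(y)-xy,\qquad c_{ij}\doteq c(a_i,b_j).
\]
The function $c$ vanishes on $\Gamma$, and it is nondecreasing as one moves
horizontally or vertically away from $\Gamma$. Moreover
$w(\sigma)\propto\exp\{-\sum_ic_{i\sigma(i)}\}$.

Next choose \emph{anchors} $(x_s,y_s)$ on $\Gamma$. Let $(x_0,y_0)=(0,0)$, and
let $(x_s,y_s)$ be the first later point with
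$(x_s-x_{s-1})(y_s-y_{s-1})=1$, or $(h,h)$ if there is none. Stop on reaching
$(h,h)$. The anchors cut $\Gamma$ into \emph{pieces}. Every piece except
possibly the last has a corner of $\Gamma$ in its interior, so there are $O(K)$
pieces. Let $d(x)$ be the distance from $x$ to $\{x_0,x_1,\dots\}$, and set
\[
\zeta(x)\doteq\int_0^x\min\{h,1/d(t)\}\,dt.
\]
We use the constants
\begin{gather*}
L=\log(3K^2/\eps),\qquad L_0=L(1+\log R),\qquad L_1=2L_0+1,\\
\gamma=\frac1{10(1+L_1)},\qquad D=\lceil L_1+\log R+2\rceil,
\end{gather*}
and a positive integer $q$ to be fixed below.

For a row $i$, let $s(i)$ be the least $s\ge1$ with $a_i\le x_s$. Its
\emph{position}, \emph{type} and \emph{fine type} are, respectively,
\[
\lfloor s(i)/D\rfloor,\qquad
\big(s(i),\lfloor\zeta(a_i)/\gamma\rfloor\big),\qquad
\big(s(i),\lfloor q\zeta(a_i)/\gamma\rfloor\big).
\]
The definitions for columns are the same, with $b_j$ and $y_s$ in place of
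$a_i$ and $x_s$. A row and a column never have the same type. On each side the
types are intervals of indices, and so they are linearly ordered. Position is a
nondecreasing function of type, and each type splits into at most $q$ fine
types.

Let $\bar c_{ij}$ be obtained from $c_{ij}$ by replacing $i$ and $j$ with the
first members of their types. Define $\hat c_{ij}$ in the same way with fine
types. Call the edge $ij$ \emph{allowed} if $\bar c_{ij}\le L_1$, and call a
permutation allowed if all its edges are. On allowed edges put
\[
A_{ij}=e^{-c_{ij}},\qquad \hat A_{ij}=e^{-\hat c_{ij}},\qquad
B_{ij}=2^{-1/2}e^{-\bar c_{ij}},\qquad
\theta_{ij}=e^{-1/(2q)}\hat A_{ij}/A_{ij},
\]
and let $A$, $\hat A$ and $B$ vanish on the other edges. One pass along
$\Gamma$ yields the anchors and the required values of $\varphi$, $\psi$ and
$\zeta$. The matrices are never stored, since any entry can be computed when it
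is needed.

\begin{lemma}\label{lem:group}
There is an integer $r\le\Lambda^C$, not depending on $q$, for which the
following hold.
\begin{enumerate}
\item[(a)] Each position carries at most $r$ types. The positions of the
endpoints of an allowed edge differ by at most one.
\item[(b)] $B_{ij}B_{i'j'}\ge B_{ij'}B_{i'j}$ whenever $i\le i'$ and $j\le j'$.
\item[(c)] $B\le A\le2B$ and $B\le\hat A\le2B$. On allowed edges
$1-1/q\le\theta_{ij}\le1$.
\item[(d)] The identity is allowed, and under $w$ the permutation is allowed
with probability at least $1-\eps/3$. The latter remains true if $w$ is
conditioned to map each block of a partition of $\{1,\dots,K\}$ into intervals
to itself.
\end{enumerate}
\end{lemma}

\subsection{The algorithm}

By Lemma \ref{lem:group}(d) it is enough to sample from $\mu^A$. Two facts make
this possible. The first is that adding one temperature and one particle has
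little effect on the rest of the assignment.

\begin{proposition}\label{prop:stable}
There is an integer $1\le\Delta\le Cr^5\log^3(2K)$, depending only on $r$ and
$K$, with the following property. Let $B\le W\le2B$, let $U$ be feasible, and
let $ij$ be an allowed edge disjoint from $U$. Then there is a coupling
$(M,M')$ of $\mu^W_U$ and $\mu^W_{U\cup\{i,j\}}$ with $E|M\sd M'|\le\Delta$.
\end{proposition}

The second is that a problem with few fine types is cheap, however many
vertices each of them contains.

\begin{proposition}\label{prop:table}
Let $U$ be feasible, with $m\ge1$ rows and at most $p$ fine types in all. For
$\delta\in(0,1/2]$, one can sample within total variation distance $\delta$ of
$\mu^{\hat A}_U$ in $m\,(p+L_1+\log(m/\delta))^C$ operations.
\end{proposition}

We now fix $q=48\Delta$.

\begin{algorithm}\label{algo}
(Sampling the full infinite swapping weights)
\begin{enumerate}
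\item Initialization: let $\sigma$ be the sorted assignment.
\item Repeat $\lceil\log_2(3K/\eps)\rceil$ times:
\begin{enumerate}
\item Cut the integers into intervals of length $q$ with a uniformly random
offset. A \emph{window} is a nonempty set consisting of the rows whose
positions lie in one such interval.
\item Independently for each row $i$, \emph{release} the edge $i\sigma(i)$ with
probability $\theta_{i\sigma(i)}$.
\item Independently for each window, let $U$ consist of its released rows and
their partners. Replace the matching on $U$ by a sample from $\mu^{\hat A}_U$,
obtained from Proposition \ref{prop:table}.
\end{enumerate}
\item Return $\sigma$.
\end{enumerate}
\end{algorithm}

\subsection{Discussion of the algorithm}

Simply replacing $A$ by $\hat A$ would not work, since the errors of $K$ edges
accumulate. Step 2(b) removes this bias exactly, at the price of holding about
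one edge in $q$ fixed. A disagreement between two runs of the algorithm is thus
retained with probability $O(1/q)$. When it is retained, it causes $O(\Delta)$
disagreements on average. The iteration contracts once $q$ is a large multiple
of $\Delta$.

This choice would be circular if $\Delta$ depended on the number of fine types.
For that reason there are two levels of grouping, and Proposition
\ref{prop:stable} is proved for all weights between $B$ and $2B$.

\section{Partial infinite swapping}\label{sec:partial}

The partial schemes used in the computations of \cite{dlpd} alternate between
two partitions $\mathcal A$ and $\mathcal B$ of the temperatures into
intervals, which are chosen heuristically to overlap as much as possible. The
next result gives an overlap that suffices. A \emph{cut} of a partition is a
boundary between two consecutive blocks. Call an interval $\{i,\dots,i'\}$
\emph{long} if $(a_{i'}-a_i)(b_{i'}-b_i)>1$.

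\begin{theorem}\label{thm:partial}
There is an absolute constant $C$ with the following property. Suppose that at
least $\Lambda^C$ disjoint long intervals lie between any cut of $\mathcal A$
and any cut of $\mathcal B$. Start from the sorted assignment. Resample
$\sigma$ on each block of $\mathcal A$ from its conditional law under $w$, and
then do the same for $\mathcal B$. The resulting law is within total variation
distance $\eps$ of $w$.
\end{theorem}

The particles do not move between the two stages. There is no conflict with
Proposition \ref{prop:lower}, because a block that contains few disjoint long
intervals can contain many temperatures.

\section{Examples}\label{sec:examples}

\begin{example}
Consider replica exchange at a common temperature $\tau$ between potentials
$V_0+\lambda_kV$. The weights have the form \eqref{eq:w} with
$a_k=-\lambda_k/\tau$, after sorting. The same is true for harmonic umbrella
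potentials of a common stiffness along one reaction coordinate. Both theorems
apply to these schemes.
\end{example}

\begin{example}
The Mallows model with Spearman's distance has weights
$\exp\{-\beta\sum_k(k-\sigma(k))^2\}$, which is \eqref{eq:w} with
$a_k=2\beta k$ and $b_j=j$. The result of \cite{zhong} covers $\beta$ below a
constant multiple of $K^{-2}$. Theorem \ref{thm:main} gives a sampler of cost
$K\log^C(K/\eps)$ for every $\beta\ge0$. Indeed, if $\beta\le\log(K^2/\eps)$ we
can take $R=2K^2\log(K^2/\eps)$. For larger $\beta$, \eqref{eq:tail} shows that
the identity has probability at least $1-K^2e^{-2\beta}\ge1-\eps$.
\end{example}

\begin{example}
Suppose that known reals $X_k$ are observed in a uniformly random order, with
independent $N(0,s^2)$ errors, as $Y_1,\dots,Y_K$. The posterior law of the
order is \eqref{eq:w} with $a_k=X_k/s^2$ and $b_j=Y_j$, after sorting. It can
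thus be sampled in nearly linear time for arbitrary data, with polylogarithmic
dependence on their range relative to $s$. Local approximations for random
points and noise of order $1/K$ are studied in \cite{fwy}.
\end{example}

\section{Appendix}

\subsection{Preliminary results}

\subsubsection{Proof of Lemma \ref{lem:group}}

We use twice the identity
\begin{equation}\label{eq:int}
\int_0^h\min\{h,1/t\}\,dt=1+\log R.
\end{equation}

\emph{Part (a).} By \eqref{eq:int}, $\zeta$ increases by at most $2(1+\log R)$
over a piece. Hence we may take $r=2D\lceil2(1+\log R)/\gamma+2\rceil$.

Let $\ell_k=x_k-x_{k-1}$. Every piece but the last has height $1/\ell_k$, and so
satisfies $1/h\le\ell_k\le h$. Suppose a row $i$ and a column $j$ have
$s(i)=s$ and $s(j)=t\ge s+2$. Using $z\ge1+\log z$,
\[
\bar c_{ij}\ge c(x_s,y_{t-1})=\int_{y_s}^{y_{t-1}}(\psi'(y)-x_s)\,dy
\ge\sum_{k=s+1}^{t-2}\frac{\ell_k}{\ell_{k+1}}\ge t-s-2-\log R.
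\]
So $t-s\le D$ if $ij$ is allowed. The same bound holds with rows and columns
interchanged, and (a) follows.

\emph{Part (b).} Let $x\le x'$ and $y\le y'$. The definition of $c$ gives
\[
c(x,y)+c(x',y')\le c(x,y')+c(x',y).
\]
Each term on the left is also at most the larger term on the right. Indeed, it
is at most $c(x,y')$ if its argument lies above $\Gamma$, and at most $c(x',y)$
if its argument lies below. Apply these two facts to the first members of the
four types.

\emph{Part (c).} For $(x',y')\in\Gamma$ and any $(x,y)$,
\begin{equation}\label{eq:rect}
(x'-x)(y-y')=c(x,y)+c(x',y')-c(x,y')-c(x',y)\le c(x,y).
\end{equation}
For almost every $x\in(x_{s-1},x_s)$ we have $\varphi'(x)\in[y_{s-1},y_s]$, and
this interval has length at most $1/d(x)$. Applying \eqref{eq:rect} to the two
anchors shows that $y$ is within $c(x,y)/d(x)$ of the interval. Therefore
$|\partial_xc|=|\varphi'(x)-y|\le\min\{h,(1+c)/d(x)\}$, and so
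\[
|\partial_x\log(1+c)|\le\zeta'(x).
\]
The analogous bound holds in $y$. It follows that
\begin{equation}\label{eq:osc}
\Big|\log\frac{1+c_{ij}}{1+\bar c_{ij}}\Big|\le2\gamma,\qquad
\Big|\log\frac{1+c_{ij}}{1+\hat c_{ij}}\Big|\le\frac{2\gamma}q.
\end{equation}
On allowed edges this gives
$|c_{ij}-\bar c_{ij}|\le3\gamma(1+L_1)=0.3<\frac12\log2$. The same bound holds
for $|\hat c_{ij}-\bar c_{ij}|$, since $\hat c_{ij}$ is the value of $c$ on an
edge with the same types. Finally,
$|c_{ij}-\hat c_{ij}|\le3\gamma(1.3+L_1)/q\le1/(2q)$. These bounds imply (c).

\emph{Part (d).} By \eqref{eq:osc}, every edge with $c_{ij}\le L_0$ is allowed.
This includes the edges of the identity. Now let $i\le t<j$. If $\sigma(i)=j$,
there is a $k>t$ with $\sigma(k)\le t$. Take the least such $k$ and exchange
$\sigma(i)$ and $\sigma(k)$. This multiplies the weight by at least
$\exp\{(a_{t+1}-a_i)(b_j-b_t)\}$. The map is injective, because $k$ is the new
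partner of $j$. Hence
\begin{equation}\label{eq:tail}
w(\sigma(i)=j)\le e^{-G},\qquad
G\doteq\max_{i\le t<j}(a_{t+1}-a_i)(b_j-b_t).
\end{equation}
If $\sigma$ maps each block of a partition into intervals to itself, then so
does its image. Thus \eqref{eq:tail} also holds for the conditioned law.

For almost every $y\in(b_t,b_{t+1})$ we have $\psi'(y)\le a_{t+1}$, and so
$\psi'(y)-a_i\le\min\{h,G/(b_j-y)\}$. If $G\le L$, then by \eqref{eq:int}
\[
c_{ij}=\int_{b_i}^{b_j}(\psi'(y)-a_i)\,dy\le L_0.
\]
An edge with $i<j$ that is not allowed therefore has probability at most
$e^{-L}$. The same argument with rows and columns interchanged handles $i>j$. A
union bound completes the proof.\qed

\subsubsection{Switches}

Let $yz$ and $y'z'$ be edges with four distinct endpoints, with $y$ and $y'$ on
the same side. A \emph{switch} replaces them by $yz'$ and $y'z$. The two edges
\emph{cross} if, possibly after interchanging them,
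$\operatorname{type}y\le\operatorname{type}y'$ and
$\operatorname{type}z\ge\operatorname{type}z'$. By Lemma \ref{lem:group}(b),
switching crossing edges does not decrease the product of their $B$-weights.
The next observation is standard \cite{djm}.

\begin{lemma}\label{lem:connect}
Two allowed permutations that differ in $k$ rows are joined by at most $k$
switches through allowed permutations. The two rows in any switch between
allowed permutations have positions at most $2$ apart.
\end{lemma}

\begin{proof}
Let $i$ be the first row in which $\sigma$ and $\sigma'$ differ, and say
$\sigma(i)>\sigma'(i)$. The row $i'=\sigma^{-1}(\sigma'(i))$ exceeds $i$, and
the permutations differ there too. The edges of $\sigma$ at $i$ and $i'$ cross,
and switching them reduces the number of differences. For the second claim,
both rows have an allowed edge to a common column.
\end{proof}

\subsubsection{A coupling by loop erasure}

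Call feasible sets $U$ and $U'$ \emph{neighbors} if $|U\sd U'|=2$. Let $M$ and
$M'$ be independent with laws $\mu^W_U$ and $\mu^W_{U'}$. Let $\omega$ be their
union, with common edges counted twice. The two vertices of $U\sd U'$ have
degree one in $\omega$, and all other vertices of $U\cup U'$ have degree two.
So $\omega$ consists of cycles, including doubled edges, and one path
$v_0,v_1,\dots,v_n$ joining the two vertices of $U\sd U'$.

Conversely, every bipartite multigraph with these degrees is such a union. The
edges of the path alternate between $M$ and $M'$ in a prescribed way, while
each cycle of length at least four can be split in two ways. Hence
\begin{equation}\label{eq:double}
P(\omega)\propto2^{\#\{\text{cycles of length at least }4\}}
\prod_{e\in\omega}W_e.
\end{equation}
Exchanging $M$ and $M'$ on all cycles preserves their joint law.

The next lemma does not use the order of the types, and we will apply it to
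both types and fine types.

\begin{lemma}\label{lem:erase}
Let $U$ and $U'$ be neighbors. Divide $U\cup U'$ into at most $p$ classes, each
contained in one side. Let $W^0\le W\le2W^0$, where $W^0_{ij}$ depends only on
the classes of $i$ and $j$. Then there is a coupling $(M,M'')$ of $\mu^W_U$ and
$\mu^W_{U'}$ with $E|M\sd M''|\le Cp\log(2K)$. If $W=W^0$, then
$|M\sd M''|\le3p+1$ always.
\end{lemma}

\begin{proof}
Mark each edge $e$ of the path \emph{plain} with probability
$W^0_e/W_e\ge1/2$, independently. Equivalently, plain edges have weight $W^0$
and the other edges of the path have weight $W-W^0$. Call an index $0<t<n$
plain if both path edges at $v_t$ are plain.

Put $t_0=0$. As long as it exists, let $s_k$ be the first plain index after
$t_{k-1}$, and let $t_k\ge s_k$ be the last plain index whose vertex is in the
class of $v_{s_k}$. These classes are distinct, so there are at most $p$ pairs
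$(s_k,t_k)$. For each pair $(s,t)$ with $s<t$, replace
\[
v_s,v_{s+1},\dots,v_{t-1},v_t\qquad\text{by}\qquad
v_s,v_{t-1},\dots,v_{s+1},v_t.
\]
The edges between $v_{s+1}$ and $v_{t-1}$, which we call \emph{interior}, keep
their marks. The two end edges are again marked plain. The weight is unchanged,
because the end edges are plain and $v_s,v_t$ are in one class. Each vertex
keeps its plain or nonplain status, and vertices move only within their own
segment. The new path therefore has the same pairs $(s_k,t_k)$, and the map is
an involution that preserves the law.

Let $M''$ consist of the edges of $M$ on cycles and those edges of the new path
that alternation assigns to $M'$. Then $M''$ has law $\mu^W_{U'}$. An interior
edge moves from place $l$ in the path to place $s+t+1-l$. Since $t-s$ is even,
the parity of its place changes. Thus $M$ and $M''$ agree on interior edges as
well as on cycles.

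Let $G$ be the largest gap in the set formed by $0$, $n$ and the plain indices.
At most $2p+(p+1)G$ edges of the path are not interior, and this number bounds
$|M\sd M''|$. If $W=W^0$ then $G=1$. In general, $G>2k$ requires $2k$
consecutive nonplain indices. Looking at every second one gives
$P(G>2k)\le2K(3/4)^k$, and so $EG\le C\log(2K)$.
\end{proof}

\subsection{Decay of correlations}

Fix $W$ with $B\le W\le2B$, and write $\mu_U$ for $\mu^W_U$.

\begin{lemma}\label{lem:decay}
For $\delta\in(0,1/2]$ let $H=\lceil Cr^4\log(2K)\log(1/\delta)\rceil$, with
$C$ large enough. Let $U$ and $U'$ be neighbors such that $U\sd U'$ lies at
positions in $[x-1,x+1]$. Consider the set of edges of the matching that have
an endpoint at a position outside $[x-H,x+H]$. Its laws under $\mu_U$ and
$\mu_{U'}$ are within total variation distance $2\delta$.
\end{lemma}

We first treat one direction, and assume only that $v_0$ and $v_n$ have
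positions at most $x$. An \emph{exploration} reveals the path one edge at a
time from either end. It chooses the end, and the moment to stop, from what it
has already seen. If it reveals $v_0,\dots,v_s$ and $v_t,\dots,v_n$ with
$s\le t$, we call $v_s$ and $v_t$ the \emph{heads}. The information obtained is
exactly that certain edges belong to $M$ and certain others to $M'$.
Conditionally on it, the remaining parts of $M$ and $M'$ thus have laws
$\mu_{U_1}$ and $\mu_{U_1'}$. Here $U_1=U_1'$ if $s=t$, and
$U_1\sd U_1'=\{v_s,v_t\}$ otherwise.

The exploration \emph{succeeds} if the heads have the same type, which includes
the case $s=t$. Put $l=\lceil\log_2K\rceil$ and $g=2l+8$.

\medskip\noindent\textbf{Claim.} \emph{Some exploration reveals only vertices
at positions less than $x+g$ and succeeds with probability at least
$1/(Cr^4)$.}\medskip

The proof uses a counting argument. A switch of crossing edges in $\omega$
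preserves degrees. It loses at most a factor $4$ in the product of the weights,
and it affects at most two cycles. By \eqref{eq:double} it loses at most a
factor $16$ in probability. Suppose that each configuration in an event $F$
admits at least $\alpha$ such switches into an event $F'$, and that each
configuration in $F'$ is produced in at most $\beta$ of these ways. Summing
over the switches gives
\begin{equation}\label{eq:count}
P(F)\le16(\beta/\alpha)P(F').
\end{equation}

Write $|S|$ for the number of vertices of $U\cup U'$ of type $S$, and let
$\bar x=x+l+2$. We distinguish two cases according to the types at the three
positions $\bar x$, $\bar x+1$ and $\bar x+2$.

\subsubsection{The case where all these types have fewer than $6r$ vertices}

Explore from $v_0$ until the path is complete or position $\bar x+2$ is
reached. Let $F$ be the event that the path reaches this position. The
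exploration succeeds on $F^c$.

On $F$, read the path from $v_0$. Let $\mathcal P$ be the portion that ends at
the first visit to position $\bar x+2$ and begins at the last earlier visit to
position $\bar x$. Define $\mathcal Q$ in the same way, reading from $v_n$. The
inner vertices of both portions are at position $\bar x+1$. The portions can
have only their final vertex in common.

Let one walker move backward along $\mathcal P$ from its final vertex. Let a
second move forward along $\mathcal Q$ at the same speed. It starts at the
first or second vertex of $\mathcal Q$, whichever puts both walkers on the same
side. Stop when either walker has no step left. The second walker has the
strictly smaller position at the start, and the strictly larger position at the
end. Hence there is a step in which it moves from $y$ to $z$ and the first
walker moves from $y'$ to $z'$, with
\[
\operatorname{type}y<\operatorname{type}y',\qquad
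\operatorname{type}z\ge\operatorname{type}z'.
\]
These four vertices are distinct, and the two edges cross. After they are
switched, the path runs from $v_0$ to $z'$, then to $y$, and then to $v_n$. It
does not reach position $\bar x+2$.

The three positions contain at most $18r^2$ vertices, and so at most $18r^2$
edges. The two new edges determine the original configuration. By
\eqref{eq:count}, $P(F)\le16(18r^2)^2P(F^c)$, which proves the claim in this
case.

\subsubsection{The case where one of these types has at least $6r$ vertices}

Call two types adjacent if the edges between them are allowed. Start at a type
with at least $6r$ vertices in the three positions, and move to an adjacent
type more than twice as large for as long as this is possible. After at most
$l$ moves we reach a type $S$ with position in $[x+2,x+2l+4]$ such that
\[
|S|\ge6r,\qquad |T|\le2|S|\quad\text{for all $T$ adjacent to $S$}.
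\]
There are $2|S|$ edges of $\omega$ at $S$, and at most $3r$ adjacent types. Put
$\lambda=2|S|/(3r)\ge4$. We can fix an adjacent type $T$ such that the number
$X$ of edges between $S$ and $T$, counted with multiplicity, satisfies
$P(X\ge\lambda)\ge1/(3r)$.

Each side contains one of $S$ and $T$. Call a vertex \emph{left},
\emph{central} or \emph{right} according as its type is smaller than, equal to
or larger than that one. Both $v_0$ and $v_n$ are left. Explore from $v_0$ to
the first vertex that is not left, and then do the same from $v_n$, stopping if
the path is completed. If this has not succeeded, reveal one more edge from the
$v_0$ end. All revealed vertices have positions at most $x+2l+7<x+g$.

Call an end \emph{good} if the first non-left vertex from that end is central,
or if the whole path is left. Define
\begin{align*}
F_0&=\{X\ge\lambda\}, &
F_1&=\{X\ge\lambda-1,\ v_0\text{ is good}\},\\
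F_2&=\{X\ge\lambda-2,\ v_0\text{ and }v_n\text{ are good}\}, &
F_3&=\{\text{the exploration succeeds}\}.
\end{align*}
For $k=0,1,2$ we specify an edge $yz$ of each
$\omega\in F_k\setminus F_{k+1}$. Let $y'z'$ be any edge of $\omega$ between
$S$ and $T$, labeled so that $y'$ is on the side of $y$. We check that the two
edges cross and that switching them leads into $F_{k+1}$.

\begin{itemize}
\item For $k=0$, the first non-left vertex $z$ from $v_0$ is right. Let $y$ be
its predecessor. Since $y$ is left, the edges cross. The switch leaves the path
from $v_0$ to $y$ intact and continues it to the central vertex $z'$. It lowers
$X$ by one.

\item For $k=1$, do the same from $v_n$. The path from $v_0$ to its first
central vertex contains no right vertex and no edge between $S$ and $T$, so it
is unaffected.

\item For $k=2$, the first non-left vertices from the two ends are central and
of different types. Let $y$ be the one reached from $v_0$, and let $z$ be its
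successor. Since the exploration fails, $z$ is not central. Thus $y$ has no
edge between $S$ and $T$, and $y,z,y',z'$ are distinct. The edges cross because
$y$ and $y'$ have the same type. The switch leaves the paths from both ends to
their first central vertices intact, and it makes $z'$ the successor of $y$.
The exploration now succeeds.
\end{itemize}

In each case there are at least $(\lambda-2)/2\ge|S|/(6r)$ distinct choices of
$y'z'$. The new edge $yz'$ can be read off from the new path. The other new
edge has a central endpoint, and so there are at most $2(|S|+|T|)\le6|S|$
possibilities for it. By \eqref{eq:count},
$P(F_k\setminus F_{k+1})\le576rP(F_{k+1})$. Therefore
\[
P(F_3)\ge(577r)^{-3}P(F_0)\ge(577r)^{-3}(3r)^{-1},
\]
and the claim holds in this case also.

\subsubsection{Combining the cases}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Fix $x^*$, and call an edge \emph{far} if it has an endpoint at a position
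above $x^*$. Let $\eta(x)$ be the largest total variation distance between the
laws of the far edges under $\mu_U$ and $\mu_{U'}$, taken over neighbors with
$U\sd U'$ at positions at most $x$.

Suppose $x+g\le x^*$ and run the exploration from the claim. No revealed edge
is far. On failure the conditional distance is at most $\eta(x+g)$, and if the
path is completed it is zero. In the remaining case the conditional laws are
$\mu_{U_0\cup\{v\}}$ and $\mu_{U_0\cup\{v'\}}$, where the heads $v,v'$ have the
same type. Reveal the partner $u$ of the head. The revealed edge is not far,
and the rest of the matching has law $\mu_{U_0\setminus\{u\}}$ under both
measures. Since $W_{vu}$ and $W_{v'u}$ are within a factor $2$, the two laws of
$u$ are within a factor $4$. They can be coupled to agree with probability at
least $1/4$. If the partners differ, we are left with neighbors that differ at
positions at most $x+g$. The conditional distance is therefore at most
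$\frac34\eta(x+g)$. By convexity of total variation distance,
\[
\eta(x)\le\Big(1-\frac1{Cr^4}\Big)\eta(x+g).
\]

Iterating with $x^*=x+H$ gives $\eta(x+1)\le\delta$. So the matchings in the
lemma can be coupled to have the same edges reaching above $x+H$, except with
probability $\delta$. Given these common edges, the remaining matchings again
have the laws associated with two neighbors. Reversing the order of both sides
and negating positions preserves Lemma \ref{lem:group}(a) and (b). The same
estimate thus couples the edges reaching below $x-H$, with a further error
$\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Apply Lemma \ref{lem:decay} with $x$ the position of $i$ and $\delta=1/(2K)$,
and couple the edges described there optimally. The event that they differ
contributes at most $2\delta\cdot2K=2$ to $E|M\sd M'|$. When they agree, remove
their endpoints. This leaves two neighbors with at most $(2H+1)r$ types. Lemma
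\ref{lem:erase} with $W^0=B$ couples the remaining matchings at expected cost
at most $CHr\log(2K)\le Cr^5\log^3(2K)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:table}}

We use the following result, and apply it only to graphs whose size is
polynomial in $p$.

\begin{theorem}[\cite{jsv}]\label{thm:jsv}
Consider a bipartite graph with nonnegative rational edge weights that has a
perfect matching of positive weight. One can sample a perfect matching, within
total variation distance $\delta$ of the law proportional to the weights, in
time polynomial in the length of the input and $\log(1/\delta)$.
\end{theorem}

A \emph{cell} is a pair $e$ consisting of a fine row type and a fine column
type of $U$ with $\hat A_e>0$. The \emph{table} $N=(N_e)$ of a matching counts
its edges in each cell. The row and column sums of $N$ are fixed. Counting the
matchings with a given table shows that $N$ has the law
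\[
\nu(N)\propto\prod_e\hat A_e^{N_e}/N_e!.
\]
Given $N$, the matching is uniform, and it is obtained by shuffling each fine
type independently. It remains to sample from $\nu$.

\subsubsection{A chain on tables}

Let $\ell=100p^2$. Given $N$, draw independent
$\operatorname{Binomial}(\ell,1/2)$ variables $\xi_e$ and set $O=N-\xi$. Then
draw the new table from the conditional law of $N$ given $O$, computed for
$N\sim\nu$. The transition operator $f\mapsto E[E[f\mid O]\mid N]$ is
self-adjoint and nonnegative on $L^2(\nu)$. Its Dirichlet form is
\[
\mathcal E(f)=E\big(f(N)-\bar f(O)\big)^2,\qquad
\bar f(O)\doteq E[f(N)\mid O].
\]

Suppose $X$ and $Y$ both have law $\nu$ and satisfy $\|X-Y\|_1\le5p$. A unit
shift changes the binomial law by at most $\ell^{-1/2}$ in total variation. We
can therefore generate $O$ from $X$ and $O'$ from $Y$ in such a way that
$P(O=O'\mid X,Y)\ge1/2$. It follows that
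\begin{align}
E(f(X)-f(Y))^2&\le2E\big[(f(X)-f(Y))^2;\,O=O'\big]\notag\\
&\le4E(f(X)-\bar f(O))^2+4E(f(Y)-\bar f(O'))^2=8\mathcal E(f).\label{eq:near}
\end{align}

Let $J_k$ be the partner of the $k$th row under $\mu^{\hat A}_U$, and put
$f_k=E[f(N)\mid J_1,\dots,J_k]$. Given $J_1,\dots,J_{k-1}$, take two
independent copies of $J_k$. The two sets of vertices that remain to be matched
are equal or are neighbors. In the first case complete the matchings
identically. In the second use Lemma \ref{lem:erase} with $W=W^0=\hat A$. The
resulting tables $X$ and $Y$ both have law $\nu$, and
$\|X-Y\|_1\le3p+3\le5p$. Jensen's inequality and \eqref{eq:near} give
\[
E(f_k-f_{k-1})^2\le\tfrac12E(f(X)-f(Y))^2\le4\mathcal E(f).
\]
Summing over $k$ shows that the spectral gap is at least $1/(4m)$.

Start the chain at a maximizer $N^*$ of $\nu$. Finding $N^*$ is a minimum cost
flow problem with the convex costs $\log N_e!-N_e\log\hat A_e$. It is solved by
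$m$ shortest path augmentations, in $O(mp^3)$ operations. There are at most
$(m+1)^{p^2}$ tables, so $\nu(N^*)\ge(m+1)^{-p^2}$. The distance to $\nu$ after
$t$ steps is at most $\nu(N^*)^{-1/2}e^{-t/(4m)}$. It is at most $\delta/2$ for
some
\[
t\le Cm\big(p^2\log(m+1)+\log(1/\delta)\big).
\]

\subsubsection{Carrying out one step}

Given $O$, the new table is $O+\xi'$. Here $\xi'$ has the same row and column
sums as $\xi$, and its law is proportional to
\begin{equation}\label{eq:post}
\prod_e\binom\ell{\xi'_e}\frac{\hat A_e^{\xi'_e}}{(O_e+\xi'_e)!},
\end{equation}
with $1/k!=0$ for $k<0$. Since $O_e+\ell\ge0$, we have
\[
\sum_{k=0}^\ell\binom\ell k\frac{(O_e+\ell)!}{(O_e+k)!}z^k
=z^{-O_e}\Big(1+\frac d{dz}\Big)^\ell z^{O_e+\ell}
=\prod_{u=1}^\ell(z+\rho_{e,u}),\qquad\rho_{e,u}\ge0.
\]
The factorization holds because $1+d/dz$ preserves the property of having only
real roots, by Rolle's theorem, and the polynomial is monic with nonnegative
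coefficients.

Form a bipartite graph as follows. For each fine type, create as many rows or
columns as the corresponding sum of $\xi$. For each cell $e=(I,J)$ and each
$u\le\ell$, add a \emph{slot} consisting of one extra column and one extra row.
Join the extra column to all rows of type $I$ with weight $\hat A_e$. Join the
extra row to all columns of type $J$ with weight $1$. Join the two to each
other with weight $\rho_{e,u}$.

In a perfect matching, either the two vertices of a slot are matched together,
or both are matched outside the slot. In the latter case call the slot used.
The numbers of used slots in the cells have the prescribed row and column sums.
Every choice of used slots with these sums extends in the same number of ways.
Summing over the choices in each cell shows that the numbers of used slots have
the law \eqref{eq:post}.

The graph has $O(p^4)$ vertices. It has a perfect matching of positive weight,
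since $\xi$ itself has positive weight in \eqref{eq:post}. The polynomials
above have integer coefficients with $O(\ell\log(m+\ell))$ bits. Their nonzero
roots, and the numbers $\hat A_e\in[e^{-L_1-1},1]$, can thus be rounded to
rationals with relative error $\delta/(Cp^4t)$ at a cost polynomial in
$p+L_1+\log(m/\delta)$. By Theorem \ref{thm:jsv}, a step can be carried out
with error $\delta/(2t)$ at a cost of the same form. If an inexact step returns
a table of zero weight, we keep the current one. Summing the errors and costs
over $t$ steps proves the proposition.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that step 2(c) of Algorithm \ref{algo} is exact. If
$\sigma\sim\mu^A$, the joint weight of $\sigma$ and the set of released edges
is
\[
\prod_{e\text{ not released}}A_e(1-\theta_e)
\prod_{e\text{ released}}e^{-1/(2q)}\hat A_e.
\]
Given the windows, the unreleased edges and the sets $U$, the released
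matchings are therefore independent with laws $\mu^{\hat A}_U$. Hence an
iteration preserves $\mu^A$.

Let $\operatorname{dist}$ be the graph distance on allowed permutations, with
switches as edges. By Lemma \ref{lem:connect} it is at most the number of rows
in which the permutations differ. Let $\sigma$ and $\sigma'$ differ by a switch
in rows $i$ and $i'$. Use the same windows for both, and the same release
decisions outside these two rows. The rows $i,i'$ fall in different windows
with probability at most $2/q$. One of the four edges involved is not released
with probability at most $4/q$. If neither happens, the sets $U$ and the
unreleased edges coincide, and we make the two updates identical.

Otherwise, consider the feasible sets formed in each window by the released
edges outside rows $i$ and $i'$. The sets used for $\sigma$ arise from these by
adding at most two allowed edges in total, and so do those used for $\sigma'$.
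Proposition \ref{prop:stable} applies to $W=\hat A$. Composing at most four of
its couplings, the resampled edges have a symmetric difference of expected size
at most $4\Delta$. The unreleased edges contribute at most $4$ more. The new
permutations thus differ in at most $2\Delta+2$ rows on average. Altogether,
their expected distance is at most
\[
\frac6q(2\Delta+2)\le\frac12.
\]

By path coupling \cite{bubdye}, that is, by composing these couplings along
shortest paths, an iteration halves the expected distance from any pair of
states. The diameter is at most $K$. After $\lceil\log_2(3K/\eps)\rceil$
iterations the law is therefore within $\eps/3$ of $\mu^A$. By Lemma
\ref{lem:group}(d) it is within $2\eps/3$ of $w$.

Now carry out step 2(c) by Proposition \ref{prop:table}, with
$\delta=\eps/(3K\lceil\log_2(3K/\eps)\rceil)$. There are at most $K$ calls per
iteration, so this adds at most $\eps/3$ to the error. Each set $U$ occupies at
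most $q+2$ positions and hence has at most $p=(q+2)rq\le\Lambda^C$ fine types.
In one iteration the sets $U$ contain at most $K$ rows in total. The entire
cost, including the construction of the types, is at most $K\Lambda^C$.\qed

\subsection{Proof of Theorem \ref{thm:partial}}

Let $\Phi(\sigma)$ list the sets $\sigma(\{1,\dots,k\})$ for which
$\mathcal B$ has a cut after $k$. The second stage preserves $w$, and it
depends on its input only through $\Phi$. So it suffices to compare the law of
$\Phi$ after the first stage with its law under $w$.

Let $Q$ be the kernel that resamples the blocks of $\mathcal A$ with the
weights $A$. It preserves $\mu^A$. By Lemma \ref{lem:group}(d), the output of
the first stage is within $\eps/3$ of $Q(\mathrm{id},\cdot)$, and $w$ is within
$\eps/3$ of $\mu^AQ$. By Lemma \ref{lem:connect}, it remains to prove the
following. If allowed $\sigma$ and $\sigma'$ differ by a switch in rows $i$ and
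$i'$, then the laws of $\Phi$ under $Q(\sigma,\cdot)$ and $Q(\sigma',\cdot)$
are within $\eps/(3K)$.

The laws are equal if $i$ and $i'$ lie in one block of $\mathcal A$. Otherwise
exactly two blocks have different vertex sets for $\sigma$ and $\sigma'$, and
each differs in the columns $\sigma(i)$ and $\sigma(i')$. Apply Lemma
\ref{lem:decay} to both blocks, with $W=A$, $\delta=\eps/(12K)$ and $x$ the
position of $i$. Except with probability $\eps/(3K)$, the outputs can be made
to agree on all edges that have an endpoint at a position outside $[x-H,x+H]$.

The part of $\Gamma$ spanned by a long interval has an anchor in its interior.
Hence $s(\cdot)$ increases by at least $n_0-1$ across $n_0$ disjoint long
intervals. Some cut of $\mathcal A$ separates $i$ and $i'$, and the positions
of these rows are at most $2$ apart. If the hypothesis provides
$n_0\ge D(H+5)+1$ long intervals, then every row $k$ that precedes a cut of
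$\mathcal B$ has position at least $H+2$ away from $x$. For an allowed
permutation, the image of $\{1,\dots,k\}$ is determined by the edges at columns
whose positions are within one of that of $k$. The coupled outputs therefore
have the same value of $\Phi$. Since $D(H+5)+1\le\Lambda^C$, the proof is
complete.\qed

\end{document}
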